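# Bushes of nonlinear normal modes in graphene: complete classification over the whole Brillouin zone

Claude

*Autonomous unpublished manuscript*

All finite-dimensional bushes of nonlinear normal modes (NNMs) of a graphene sheet are classified. No restriction is placed on the wave vectors, the supercell or the dimension, and the atoms may leave the plane (layer group *p6/mmm*). For in-plane vibrations we obtain a closed formula for the number of *m*-dimensional bushes, which equals 4, 12, 7, 16, 8, 14 for *m* = 1, …, 6. The corresponding numbers of bushes with out-of-plane displacements are 1, 6, 25, 15, 43, 51, and we determine them for every *m* as well. The numbers of in-plane and out-of-plane bushes of dimension at most *M* grow as π²*M*²/144 and π²*M*²/54. Asymptotically, about 14.5% of the in-plane bushes have no root mode and cannot be found from any single irreducible representation.

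**Keywords**: lattice dynamics, nonlinear normal modes, bushes of modes, layer groups, flexural vibrations, graphene.

## 1. Introduction

A system with discrete symmetry has families of exact nonlinear vibrations whose existence does not depend on the interatomic potential. Sakhnenko and Chechin introduced them under the name of bushes of NNMs [1]. A bush of dimension *m* is a mechanical system with *m* degrees of freedom embedded in the crystal. For *m* = 1 it is a nonlinear normal mode in the sense of Rosenberg [2].

Chechin, Ryabov and Shcherbinin [3] applied this theory to in-plane vibrations of graphene. Starting from the irreducible representations (irreps) at the points Γ, M and K of the Brillouin zone, they found 4, 14, 1 and 6 bushes of dimensions 1, 2, 3 and 4. Later papers studied the dynamics and stability of low-dimensional members of this list [4–7]. When rigid translations are discarded, it contains 4 one-component and 12 two-component modes [5]. A delocalized transverse mode was used to construct discrete breathers in [8]. The study of diamond in [9] is also confined to high-symmetry points. For the Fermi–Pasta–Ulam chain, invariant manifolds of arbitrary dimension were derived from symmetry in [10], but we know of no complete list for graphene.

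The present paper gives that list, for all wave vectors, all dimensions and all three displacement components. We work directly with subgroups. Subgroups of plane groups have been enumerated by index in the theory of colour symmetry [11, 12], and sublattices of the hexagonal lattice were counted in [13, 14]. We rederive the counts of this kind that we need and do not claim them as new. Our contribution is to determine which subgroups of the layer group define distinct bushes, the dimensions and numbers of these bushes, and the proportion of in-plane bushes that have a root mode.

## 2. Nonlinear normal modes and bushes in a graphene sheet

Put the origin at a hexagon centre. Measure *x* (zigzag direction) in units of √3/2 bond lengths and *y* (armchair direction) in units of 3/2 bond lengths. The translation lattice and the set of atoms are

$$\Lambda=\{(x,y)\in\mathbb Z^2:\ x\equiv y \bmod 2\},\qquad X=\Lambda\pm(0,\tfrac23).$$

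The mirror lines *x* = integer carry atoms, and the mirror lines *y* = integer do not. The sheet may be uniformly stretched.

The plane group is $G_0=p6mm$. The parent group is $G=G_0\times\{1,\sigma_h\}$, where $\sigma_h$ is the reflection in the plane of the sheet. We assume that the potential is invariant under $G$ and under rigid translations.

Consider the displacement patterns $u:X\to\mathbb R^3$ fixed by a subgroup of $G$. The forces produced by such a pattern are fixed by the same subgroup, so these patterns form an invariant manifold of the equations of motion. The subgroups are of two kinds.

1. The subgroup is $H\times\{1,\sigma_h\}$ with $H\subseteq G_0$. Its patterns are the $H$-invariant in-plane patterns.
2. The subgroup does not contain $\sigma_h$. It is then given by $H\subseteq G_0$ and a character $\chi:H\to\{\pm1\}$, and $g\in H$ is combined with $\sigma_h$ exactly when $\chi(g)=-1$. The in-plane part of a pattern is $H$-invariant, and $u_z(gr)=\chi(g)u_z(r)$.

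These spaces are finite-dimensional exactly when $H$ has finite index. Indeed, a subgroup of infinite index has infinitely many orbits of atoms. At most one atom is a threefold centre of it, because two centres would generate two independent translations. Every other orbit carries a nonzero invariant in-plane pattern.

From now on $H$ has finite index, so its patterns are periodic. The total force on a supercell vanishes, and we exclude rigid translations by requiring zero mean displacement. We denote the resulting spaces by $B(H)$ and $B(H,\chi)$. When nonzero, they are the *bushes*. A bush is *planar* if $u_z\equiv0$ on it, and *nonplanar* otherwise. Bushes related by an element of $G$ (dynamical domains) are counted once.

The explicit patterns follow from the group. Choose one atom in each $H$-orbit, give it an arbitrary displacement fixed by its stabilizer, extend by symmetry and subtract the mean.

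## 3. Dimension and symmetry group of a bush

Let $L=H\cap\Lambda$ and $n=[\Lambda:L]$, and let $p$ be the order of the point group of $H$. We use the following quantities.

- $\alpha$ is the number of atoms modulo $L$ that are threefold centres of $H$.
- $t$ is the dimension of the space of in-plane vectors fixed by the point group. It is 2 for the point group 1, it is 1 for the point group m, and it is 0 otherwise.
- $\mu$ is the sum of $\chi(g)$ over the pairs formed by an atom modulo $L$ and a reflection $g\in H$ fixing it.
- $\varepsilon=1$ if $\chi$ is trivial, and $\varepsilon=0$ otherwise.

**Lemma 1.** *The dimensions are*

$$\dim B(H)=\frac{4n-2\alpha}{p}-t,\qquad \dim B(H,\chi)=\frac{6n+\mu}{p}-t-\varepsilon. \tag{1}$$

*Proof.* We use the standard trace formula for fixed subspaces [15]. The orbit of an atom $r$ with stabilizer $H_r$ contributes $|H_r|^{-1}\sum_{g\in H_r}\operatorname{tr}g$, and it contains $p/|H_r|$ of the $2n$ atoms modulo $L$. Hence the total is $p^{-1}\sum_r\sum_{g\in H_r}\operatorname{tr}g$, with $r$ running over the atoms modulo $L$.

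An element fixing an atom is the identity, a threefold rotation or a reflection. The in-plane traces are $2,-1,0$, and the spatial traces are $3,0,\chi(g)$. Removing the constant patterns subtracts $t$ in the first case and $t+\varepsilon$ in the second. ∎

Different subgroups may fix the same patterns. The next lemma controls this.

**Lemma 2.** *If $n\ge2$ and $H\subsetneq K\subseteq G_0$, then $\dim B(K)<\dim B(H)$.*

*Proof.* The index of $H$ in $G_0$ is $i=12n/p$. By (1), $\dim B(H)=i/3-\delta_H$, where $\delta_H=2\alpha/p+t\ge0$. The index of $K$ is at most $i/2$. Equal dimensions would therefore give $\delta_H-\delta_K\ge i/6$, that is,

$$2n\le 2\alpha+pt-p\delta_K .$$

If $H$ has no threefold rotations, then $\alpha=0$ and $pt\le2$, so $n=1$.

Otherwise $t=0$ and $\alpha\le3$, since the threefold centres form three classes modulo $L$. A sublattice with threefold symmetry cannot have index 2, so $n=\alpha=3$ and $\delta_K=0$. But $K$ then contains a rotation about an atom, which gives $\delta_K>0$. ∎

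Thus, for $n\ge2$, the space $B(H)$ is nonzero and its full symmetry group is $H\times\{1,\sigma_h\}$. Put

$$z=\dim B(H,\chi)-\dim B(H).$$

If $z=0$, then $B(H,\chi)$ is the planar bush $B(H)$. If $z>0$, the full group of $B(H,\chi)$ does not contain $\sigma_h$ and fixes $B(H)$, so it is exactly $(H,\chi)$.

A bush is determined by its full group. For $n\ge2$, the planar bushes therefore correspond one-to-one to the conjugacy classes of subgroups $H$, and the nonplanar bushes to the classes of pairs $(H,\chi)$ with $z>0$. The case $n=1$ is treated directly in Appendix D.

## 4. Group-theoretical results on nonlinear vibrations of graphene

We need two families of sublattices, with $a,b\ge1$:

$$R(a,b)=\langle(2a,0),(0,2b)\rangle,\quad n=2ab;$$

$$C(a,b)=\langle(a,b),(a,-b)\rangle,\quad a\equiv b \bmod 2,\quad n=ab.$$

All arithmetic functions below vanish unless their argument is a positive integer. Let $\tau$ and $\sigma$ be the number and the sum of divisors. Define:

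- $\rho(n)=\tau(n)$ for odd $n$ and $\rho(n)=\tau(n/4)$ for even $n$. This counts the lattices $C(a,b)$ of index $n$.
- $e(n)=\sum_{j\mid n}\left(\frac j3\right)$, with the Legendre symbol. This counts the hexagonal sublattices of index $n$.
- $s(n)=1$ if $n=k^2$ or $n=3k^2$, and $s(n)=0$ otherwise.
- $c(n)=[e(n)+s(n)]/2$.

We also put

$$\begin{aligned}
F_1(n)&=\tfrac16\left[\sigma(n)+2e(n)+3\tau(\tfrac n2)+3\rho(n)\right],\\
F_2(n)&=\tfrac16\left[\sigma(n)+3\sigma(\tfrac n2)+2e(n)+6\tau(\tfrac n2)+3\rho(n)+3\tau(\tfrac n4)\right],\\
F_3(n)&=\tfrac12\left[\sigma(n)+3\tau(\tfrac n2)+\rho(n)\right],\\
F_4(n)&=\sigma(n)+\sigma(\tfrac n2)+\tau(n)+\tau(\tfrac n2)+2\tau(\tfrac n4).
\end{aligned}$$

The symbols 3m<sub>A</sub> and 3m<sub>Z</sub> denote the point groups with armchair and zigzag mirrors. Theorems 1–3 are proved in the Appendix, which also gives generators for the groups.

### 4.1. In-plane vibrations

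**Theorem 1.** *The planar bushes are those of Table 1 with $n\ge2$, together with two bushes with $n=1$: one of dimension 1 (group cmm) and one of dimension 2 (group p2).*

Table 1. Planar bushes. Here $\nu=\lfloor n/3\rfloor$. In the last six rows the group is centred at a hexagon unless an atom is indicated.

| Point group | Lattice | Number of bushes | Dimension |
|---|---|---|---|
| 1 | index $n$ | $F_1(n)$ | $4n-2$ |
| 2 | index $n$ | $F_2(n)$ | $2n$ |
| m | $R(a,b)$ | 4 | $4ab-1$ |
| m | $C(a,b)$ | 2 | $2ab-1$ |
| 2mm | $R(a,b)$ | 4 (8 if $a,b$ are both even) | $2ab$ |
| 2mm | $C(a,b)$ | 1 (2 if $a,b$ are both even) | $ab$ |
| 3 | hexagonal | $c(n)$ | $4\nu$ |
| 3, at an atom | hexagonal, $n=3\nu$ | $c(n)$ | $4\nu-2$ |
| 6 | hexagonal | $c(n)$ | $2\nu$ |
| 3m<sub>A</sub>, 3m<sub>Z</sub> | hexagonal | $s(n)$ each | $2\nu$ |
| 3m<sub>A</sub>, at an atom | hexagonal, $n=3\nu$ | $s(n)$ | $2\nu-1$ |
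| 6mm | hexagonal | $s(n)$ | $\nu$ |

Put $\hat s(\nu)=s(3\nu)+s(3\nu+1)$ and $\hat c(\nu)=c(3\nu)+c(3\nu+1)$. Note that $s(3\nu)=s(\nu)$ and $c(3\nu)=c(\nu)$. Adding the rows of Table 1 gives the number $N(m)$ of planar bushes of dimension $m$. We have $N(1)=4$, $N(2)=12$ and, for $m\ge3$,

$$\begin{aligned}
N(m)={}&F_1(\tfrac{m+2}4)+F_2(\tfrac m2)+4\tau(\tfrac{m+1}4)+2\rho(\tfrac{m+1}2)+4\tau(\tfrac m2)+4\tau(\tfrac m8)+\rho(m)+\tau(\tfrac m4)\\
&+\hat c(\tfrac m4)+c(\tfrac{m+2}4)+\hat c(\tfrac m2)+2\hat s(\tfrac m2)+s(\tfrac{m+1}2)+\hat s(m).
\end{aligned}\tag{2}$$

In [3] a rigid translation counts as a mode. To compare, we add $t$ to each dimension and restore the two groups *cm* and the group *p1* with $n=1$. For $m=1,2,3,4$ this gives **4, 14, 3, 21**, against **4, 14, 1, 6** in [3]. The known lists for $m\le2$ are thus complete over the whole zone, while those for $m=3$ and $m=4$ are not.

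One of the new three-dimensional bushes has point group 2mm and lattice $C(1,3)$. An atom at height $y$ moves along the $y$ axis by $f(y)$, where

$$f(-y)=-f(y),\qquad f(y+3)=f(y).$$

Its three amplitudes are $f(\frac13)$, $f(\frac23)$ and $f(\frac43)$. It has the root mode $f=\sin(2\pi y/3)$, whose wave vector lies two thirds of the way from Γ to M. Another example is the chiral four-dimensional bush *p6* with $n=7$. Its six wave vectors are general points of the zone.

### 4.2. Vibrations with out-of-plane displacements

Set $\kappa=+1$ if $H$ has mirrors through atoms and $\chi=+1$ on all of them. Set $\kappa=-1$ if it has such mirrors and $\chi=-1$ on all of them. Otherwise set $\kappa=0$. We divide the pairs $(H,\chi)$ into five types.

| Type | I | II | III | IV | V |
|---|---|---|---|---|---|
| $(\kappa,\varepsilon)$ | $(1,1)$ | $(1,0)$ | $(0,1)$ | $(0,0)$ | $(-1,0)$ |
| Dimension | $m_0+d-1$ | $m_0+d$ | $m_0-1$ | $m_0$ | $m_0-d$ |

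Table 2. Numbers of classes of pairs $(H,\chi)$. The functions $F_j$, $c$, $s$ are taken at $n$. The factor $w$ is 2 if 3 divides $n$ and 1 otherwise. The integer $k$ is defined by $n=k^2$ or $n=3k^2$.

| Point group | Lattice | $m_0$ | $d$ | I | II | III | IV | V |
|---|---|---|---|---|---|---|---|---|
| 1 | index $n$ | $6n-2$ | 0 | 0 | 0 | $F_1$ | $F_3$ | 0 |
| 2 | index $n$ | $3n$ | 0 | 0 | 0 | $F_2$ | $F_2+F_4$ | 0 |
| m | $R(a,b)$ | $6ab-1$ | $2b$ | 1 | 1 | 3 | 11 | 2 |
| m | $C(a,b)$ | $3ab-1$ | $b$ | 1 | 1 | 1 | 3 | 2 |
| 2mm | $R$(odd, odd) | $3ab$ | $b$ | 2 | 4 | 2 | 12 | 6 |
| 2mm | $R$(odd, even) | $3ab$ | $b$ | 2 | 4 | 2 | 16 | 6 |
| 2mm | $R$(even, odd) | $3ab$ | $b$ | 2 | 6 | 2 | 12 | 8 |
| 2mm | $R$(even, even) | $3ab$ | $b$ | 4 | 8 | 4 | 22 | 12 |
| 2mm | $C$(odd, odd) | $3ab/2$ | $b/2$ | 1 | 3 | 0 | 0 | 4 |
| 2mm | $C$(even, even) | $3ab/2$ | $b/2$ | 2 | 6 | 0 | 0 | 8 |
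| 3 | hexagonal | $2n$ | 0 | 0 | 0 | $wc$ | 0 | 0 |
| 6 | hexagonal | $n$ | 0 | 0 | 0 | $c$ | $c$ | 0 |
| 3m<sub>Z</sub> | hexagonal | $n$ | 0 | 0 | 0 | $s$ | $s$ | 0 |
| 3m<sub>A</sub> | hexagonal | $n$ | $k$ | $ws$ | 0 | 0 | 0 | $ws$ |
| 6mm | hexagonal | $n/2$ | $k/2$ | $s$ | $s$ | 0 | 0 | $2s$ |

**Theorem 2.** *There are nine nonplanar bushes with $n=1$, of dimensions 1, 2, 2, 2, 3, 3, 3, 3, 4. The remaining nonplanar bushes are the classes of Table 2 with $n\ge2$, except for the following, which are planar:*

- (a) *type V for the point groups m and 2mm with $a=1$;*
- (b) *type V for the hexagon-centred groups 3m<sub>A</sub> and 6mm with $n=3,4,9$;*
- (c) *type III for 2mm on $R(1,1)$, type III for 6 and 3m<sub>Z</sub> with $n=3$, and type I for 6mm with $n=3$.*

Table 1 shows that a bush of dimension $m$ has $n\le3m+1$. The number $N'(m)$ of nonplanar bushes is therefore an explicit finite sum of entries of Table 2. The first values are given in Table 3.

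Table 3. Numbers of bushes of low dimension.

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Planar, $N(m)$ | 4 | 12 | 7 | 16 | 8 | 14 |
| Nonplanar, $n=1$ | 1 | 3 | 4 | 1 | 0 | 0 |
| Nonplanar, $n\ge2$, point groups 1 and 2 | 0 | 0 | 0 | 0 | 2 | 9 |
| Nonplanar, $n\ge2$, point groups m and 2mm | 0 | 0 | 14 | 12 | 35 | 36 |
| Nonplanar, $n\ge2$, hexagonal | 0 | 3 | 7 | 2 | 6 | 6 |
| **All bushes** | **5** | **18** | **32** | **31** | **51** | **65** |

The only nonplanar one-dimensional bush is the mode in which the two sublattices move oppositely along the normal. It is also the only bush with no in-plane component.

### 4.3. Growth of the number of bushes and root modes

A planar bush has a *root mode* if its symmetry group is the stabilizer of one pattern belonging to a single irrep of $G_0$. The construction in [3] starts from such a pattern. The possibility of bushes without a root mode is mentioned there but not pursued.

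**Theorem 3.** *As $M\to\infty$,*

$$\sum_{m\le M}N(m)=\frac{\pi^2}{144}M^2+O(M\log M),\qquad \sum_{m\le M}N'(m)=\frac{\pi^2}{54}M^2+O(M\log M).$$

*If $L$ is preserved by no element of 6mm other than $\pm1$, then $B(H)$ has a root mode if and only if $\Lambda/L$ is cyclic. The proportion of planar bushes of dimension at most $M$ that have a root mode tends to*

$$\frac{333}{4\pi^4}\approx0.855 .$$

A search over single irreps thus misses a positive fraction of the bushes, even when it is carried out at every wave vector.

## 5. Conclusion

Theorems 1 and 2 list every finite-dimensional bush of a free or uniformly stretched graphene sheet. They prove that the known one- and two-dimensional in-plane lists are complete, enlarge the three- and four-dimensional lists, and cover all higher dimensions and all flexural vibrations.

The results concern existence dictated by symmetry. They leave the following questions for further work.

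1. The stability of the new bushes depends on the potential and has not been examined.
2. The six nonplanar two-dimensional bushes each couple one flexural mode to one in-plane mode. They are natural objects for ab initio studies of energy exchange between the two.
3. Exciting a bush without a root mode requires modes of more than one irrep, and practical ways of doing so remain to be found.

## Appendix

Write $s_x$ and $s_y$ for the reflections $x\mapsto-x$ and $y\mapsto-y$, and $\omega$ for the rotation through 120°.

Suppose $L$ is invariant under $s_x$ or, equivalently, under $s_y$. Let $(2a,0)$ and $(0,2b)$ be its shortest vectors along the axes. If $(x,y)\in L$, then $(2x,0)$ and $(0,2y)$ lie in $L$, so $L\subseteq a\mathbb Z\times b\mathbb Z$. Hence $L=R(a,b)$ or $L=C(a,b)$.

The lattices invariant under $\omega$ are $\beta\Lambda$ with $\beta\in\mathbb Z[\omega]$. There are $e(n)$ of index $n$. The mirror-symmetric ones are $k\Lambda=C(k,k)$ and $k(1-\omega)\Lambda=C(3k,k)$, so there are $c(n)$ up to reflection.

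### A. Point groups 1 and 2

A group *p1* is a lattice $L$. A group *p2* is generated by $L$ and a half-turn $r\mapsto v-r$ with $v\in\Lambda$. Up to conjugation by translations, it is given by $L$ and $v\in\Lambda/(L+2\Lambda)$.

On *p2* there are two characters trivial on $L$: the trivial one and the one equal to $-1$ on all half-turns. Any other character is determined by its kernel, which is a group *p2* on a sublattice $L'\subset L$ of index 2.

It remains to count orbits of $6mm/\{\pm1\}\cong S_3$. By Burnside's lemma their number is $(T+2T_3+3T_2)/6$. Here $T$ is the number of objects, $T_3$ the number fixed by $\omega$, and $T_2$ the number fixed by $s_x$.

| Objects | $T$ | $T_3$ | $T_2$ |
|---|---|---|---|
| $L$ | $\sigma(n)$ | $e(n)$ | $\tau(\frac n2)+\rho(n)$ |
| $(L,v)$ | $\sigma(n)+3\sigma(\frac n2)$ | $e(n)$ | $2\tau(\frac n2)+\rho(n)+\tau(\frac n4)$ |
| $(L,\chi\ne1)$ | $3\sigma(n)$ | 0 | $3\tau(\frac n2)+\rho(n)$ |
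| $(L,L',v)$ | $6\sigma(n)+6\sigma(\frac n2)$ | 0 | $2\tau(n)+4\tau(\frac n4)+2\tau(\frac n2)$ |

The first row follows from the description of the lattices above. The column $T_3$ uses $1+\omega+\omega^2=0$, which shows that $\omega$ fixes no nonzero $v$ and no nontrivial character of $L$.

*Second row.* The order of $\Lambda/(L+2\Lambda)$ is one plus the number of index-2 sublattices of $\Lambda$ containing $L$. This gives $T$. For an $s_x$-invariant $L$, there are two fixed classes $v$ if $L\subseteq R(1,1)$ and one otherwise. The inclusion fails only for $C(a,b)$ with odd $a,b$.

*Third row.* The reflection fixes all three nontrivial characters of $R(a,b)$ and exactly one of $C(a,b)$.

*Fourth row.* Fix $L'$ of index $2n$. The lattices $L$ correspond to the elements of order 2 in $\Lambda/L'$. There are $3\cdot4$ choices of $(L,v)$ if $L'\subseteq2\Lambda$, and $1\cdot2$ otherwise. Hence $T=2\sigma(2n)+10\sigma(n/2)$, and we use $\sigma(2n)=3\sigma(n)-2\sigma(n/2)$.

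An $s_x$-invariant $L'$ is either $R(a,b)$ with $ab=n$, or $C(a,b)$ with even $a,b$ and $ab=2n$. Each has two fixed classes $v$. The number of invariant $L$ is three for $R(a,b)$ with $a,b$ both even, and one in all other cases. This gives $T_2$.

The four rows yield $F_1,\dots,F_4$. The dimensions follow from (1) with $\alpha=\mu=0$.

### B. Point groups m and 2mm

After a rotation, the point group is $\langle s_x\rangle$, $\langle s_y\rangle$ or $\langle s_x,s_y\rangle$. Only conjugations in $\Lambda\rtimes2mm$ remain. The group $H$ is generated by $L$ and one or both of

$$g_1(x,y)=(j_1-x,\ y+l_1),\qquad g_2(x,y)=(x+l_2,\ j_2-y),\qquad j_i\equiv l_i \bmod 2 .$$

The only conditions are $g_i^2\in L$, since $g_1g_2$ is a half-turn. On $R(a,b)$ they give $l_1\in\{0,b\}$ and $l_2\in\{0,a\}$, so each $g_i$ is a mirror or a glide. On $C(a,b)$, multiplication by the translation $(a,b)$ allows us to take $l_1=l_2=0$. The numbers $j_1$ and $j_2$ matter modulo $2a$ and $2b$.

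Conjugation by $(x_0,y_0)\in\Lambda$ adds $(2x_0,2y_0)$ to $(j_1,j_2)$. For the point group m, this leaves one class for each value of $l_i$. For 2mm, all remaining conjugations reduce to translations. The image of $\Lambda$ in $\mathbb Z_a\times\mathbb Z_b$ is the whole group unless $a,b$ are both even, when it has index 2. There are accordingly one or two classes for each $(l_1,l_2)$. With (1), this gives the four rectangular rows of Table 1.

Now put $\chi_i=\chi(g_i)$, $\xi=\chi(2a,0)$ and $\eta=\chi(0,2b)$.

- On $R(a,b)$ these signs are arbitrary, except that $\eta=1$ if $g_1$ is a glide and $\xi=1$ if $g_2$ is a glide.
- On $C(a,b)$ we have $\xi=\eta=1$, and the free signs are the $\chi_i$ and $\chi(a,b)$.

A normalizing translation multiplies $\chi_1$ by $\xi^{x_0/a}$ and $\chi_2$ by $\eta^{y_0/b}$. For the point group $\langle s_x\rangle$, the additional normalizing element $s_y$ inverts $g_1$ and does not change $\chi$. The same holds with $x$ and $y$ interchanged.

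If $g_1$ is a mirror, each mirror line parallel to it carries $2b$ atoms per period. Modulo $R(a,b)$ there are two such lines, with signs $\chi_1$ and $\xi\chi_1$. Modulo $C(a,b)$ there is one. Thus $\kappa=\chi_1(1+\xi)/2$ when $g_1$ is a mirror, and $\kappa=0$ otherwise. Moreover, $\mu=4b\kappa$ on $R(a,b)$ and $\mu=2b\kappa$ on $C(a,b)$. Formula (1) now gives $m_0$ and $d$.

*Lattice $C(a,b)$.* The normalizer acts trivially on characters. Each of the two groups with point group m has four characters, and each group with point group 2mm has eight. We have $\kappa=\chi_1$ whenever $g_1$ is present. This gives the three $C$ rows of Table 2.

*Point group m on $R(a,b)$.* For $\langle s_x\rangle$, the pair (type of $g_1$, $\eta$) takes three values. The pair $(\xi,\chi_1)$ has three classes, because a translation with $x_0=a$ exists in $\Lambda$. Of the nine classes, two have $\kappa=1$, two have $\kappa=-1$ and five have $\kappa=0$. The two trivial characters have $\kappa=1$ and $\kappa=0$. For $\langle s_y\rangle$ there are also nine classes, two of them trivial, and all have $\kappa=0$. The totals are 1, 1, 3, 11, 2.

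*Point group 2mm on $R(a,b)$.* Each of the triples

$$U=(\text{type of }g_2,\ \xi,\ \chi_1),\qquad V=(\text{type of }g_1,\ \eta,\ \chi_2)$$

takes six values. The translation $(a,0)$ exchanges the two values of $U$ with $\xi=-1$. The translation $(0,b)$ exchanges the two values of $V$ with $\eta=-1$.

Consider the parities (odd, odd), (odd, even), (even, odd) and (even, even) of $(a,b)$. Modulo $L$, the normalizing translations in $\Lambda$ are generated respectively by $(a,b)$, by $(0,b)$, by $(a,0)$, and by both $(a,0)$ and $(0,b)$. The 36 pairs $(U,V)$ therefore form 26, 30, 30 and 25 orbits.

For either sign of $\kappa\ne0$ there are two values of $U$, both with $\xi=1$, and four values of $V$. The latter reduce to three except in the case (even, odd). This gives 6, 6, 8 and 6 orbits for each sign, and all other orbits have $\kappa=0$. Of the four trivial characters, two have $\kappa=1$ and two have $\kappa=0$. Doubling the counts in the case (even, even) gives the entries of Table 2.

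### C. Point groups with threefold rotations

The threefold centres of $G_0$ are the hexagon centres and the atoms, which together form $(1-\omega)^{-1}\Lambda$. Those of $H$ form a coset of $(1-\omega)^{-1}L$, that is, three classes modulo $L$.

If $3\nmid n$, these classes are distinct modulo $\Lambda$. One consists of hexagon centres, and $\alpha=2$. If $3\mid n$, they coincide modulo $\Lambda$. Then either all are hexagon centres ($\alpha=0$) or all are atoms ($\alpha=3$).

The group $H$ permutes the three classes through a quotient of order 1, 2 or 4, so it fixes one of them. For $3\nmid n$ it fixes the class of hexagon centres. Hence $H=L\rtimes P$, with $P$ centred at a hexagon or, only when $3\mid n$, at an atom. An atom admits only $P=3$ and $P=3\mathrm m_A$.

All hexagon centres are equivalent, as are all atoms. Both site groups contain reflections, and each possible $P$ is normal in 6mm. The class of $H$ is therefore specified by $P$, the kind of centre, and $L$ up to reflection. With (1), this completes Table 1.

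Since $1+\omega+\omega^2=0$, every $\chi$ is trivial on $L$. It is thus a character of $P$, and conjugation does not change it. For 3m<sub>A</sub> and 6mm, the lattice is $C(k,k)$ or $C(3k,k)$. By Appendix B, each of the three armchair directions contributes $2k\kappa$ to $\mu$, so $\mu=6k\kappa$. For the other point groups $\mu=0$. This completes Table 2.

### D. Exceptional cases and completion of Theorems 1 and 2

For $n\ge2$ it remains to find the pairs with $z=0$. Subtracting the dimensions in Table 1 from those in Table 2 gives the following values.

| Point group and lattice | $z+\varepsilon$ |
|---|---|
| 1 | $2n$ |
| 2 | $n$ |
| m on $R$ | $2b(a+\kappa)$ |
| m on $C$; 2mm on $R$ | $b(a+\kappa)$ |
| 2mm on $C$ | $b(a+\kappa)/2$ |
| 3 | $2n-4\nu$, plus 2 if centred at an atom |
| 6; 3m<sub>Z</sub> | $n-2\nu$ |
| 3m<sub>A</sub> | $n-2\nu+\kappa k$, plus 1 if centred at an atom |
| 6mm | $(n-2\nu+\kappa k)/2$ |

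The quantity $n-2\nu-k$ equals $(k-1)(k-2)/3$ for $n=k^2$ with $3\nmid k$. It equals $k(k-3)/3$ for $n=k^2$ with $3\mid k$, and $k(k-1)$ for $n=3k^2$. The solutions of $z=0$ with $n\ge2$ are therefore exactly (a), (b) and (c).

Now let $n=1$. Suppose first that the patterns have the period $\Lambda$. The two sublattices are then displaced by $\pm\mathbf w$, with $\mathbf w\in\mathbb R^3$. Spatial inversion acts trivially, so $G$ acts on $\mathbf w$ as the site group $D_{3h}$. Up to equivalence, its nonzero fixed subspaces are:

- a bond direction and the plane of the sheet, which are the two planar bushes;
- the normal, a vertical plane through a bond, and $\mathbb R^3$, which are nonplanar bushes of dimensions 1, 2 and 3.

Otherwise $\chi$ is nontrivial on $\Lambda$, and after a rotation its kernel there is $R(1,1)$. For $\lambda\in\Lambda$, the atom $\lambda\pm(0,\frac23)$ has the displacement

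$$\bigl(\pm w_x,\ \pm w_y,\ \chi(\lambda)(\zeta_1\pm\zeta_2)\bigr).$$

The operations preserving $R(1,1)$ fix $w_y$ and act on $(w_x,\zeta_1,\zeta_2)$ by sign changes. The elements $s_x$, $s_y$ and $\sigma_h$ give the signs $(-,+,+)$, $(-,+,-)$ and $(+,-,-)$, which generate all eight sign changes. The nonplanar bushes are thus the coordinate subspaces containing $w_y$ and at least one $\zeta_i$. These six subspaces are inequivalent and have dimensions 2, 2, 3, 3, 3, 4. ∎

### E. Proof of Theorem 3

Lattices with a symmetry other than $\pm1$ number $O(\tau(n))$ at index $n$, and each supports a bounded number of bushes. Since $n\le3M+1$, they contribute $O(M\log M)$. The main terms come from the first two rows of Tables 1 and 2. Using $\sum_{n\le x}\sigma(n)=\pi^2x^2/12+O(x\log x)$, the coefficients of $M^2$ are

$$\frac{\pi^2}{12}\cdot\frac16\left(\frac1{16}+\frac14+\frac3{16}\right)=\frac{\pi^2}{144},\qquad
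\frac{\pi^2}{12}\left(\frac23\cdot\frac1{36}+\frac43\cdot\frac19+2\cdot\frac1{36}\right)=\frac{\pi^2}{54}.$$

Now let $L$ have no symmetry other than $\pm1$. Let $L^\perp$ be the group of wave vectors trivial on $L$, which is isomorphic to $\Lambda/L$. A pattern has translation lattice $L$ exactly when its wave vectors generate $L^\perp$.

*Necessity.* The wave vectors of a root mode lie in one star. Identify the reciprocal torus with $\mathbb C/\mathbb Z[\omega]$. Up to sign, the star consists of the two triples $\{\omega^jq\}$ and $\{\omega^j\bar q\}$.

Suppose two members of one triple occur, say the first. Then $L^\perp$ contains $A=\mathbb Z[\omega]q$. If $I$ is the annihilator of $q$, then

$$(A+\bar A)/A\cong\mathbb Z[\omega]/J,\qquad J=\bar I/\gcd(I,\bar I).$$

The ideal $J$ is coprime to its conjugate. This quotient is therefore a cyclic group, generated by any one of the elements $\omega^j\bar q$. So $L^\perp$ equals $A$ or $A+\bar A$ and is invariant under $\omega$, a contradiction.

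If exactly one member of each triple occurs, a reflection exchanges them and preserves $L^\perp$, again a contradiction. Hence only one pair $\pm q$ occurs, and $L^\perp$ is cyclic.

*Sufficiency.* Let $q$ generate $L^\perp$. Its stabilizer in 6mm is trivial, since $q=-q$ would give $n\le2$ and a mirror-symmetric $L$. Let $g_0$ be the half-turn about the origin. The map $W\mapsto\overline{g_0W}$ is an antilinear involution on the in-plane Bloch waves with wave vector $q$, so there is such a wave $W\ne0$ with $g_0W=\overline W$.

The twelve images of $W$ under 6mm have distinct wave vectors. They span an irreducible space that is closed under complex conjugation. The pattern $\operatorname{Re}(e^{i\phi}W)$ lies in this space and has lattice $L$. It is fixed by the half-turn $r\mapsto v-r$ exactly when $2\phi\equiv q\cdot v \pmod{2\pi}$, with the sign of $q$ chosen so that translation by $v$ multiplies $W$ by $e^{iq\cdot v}$. Varying $\phi$ gives every group *p1* and *p2* with lattice $L$.

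*Proportion.* The number of $L$ of index $n$ with cyclic quotient is $\psi(n)=\sum n/j$, summed over the squarefree divisors $j$ of $n$. The sum of $\psi(n)$ over $n\le x$ is asymptotic to $15x^2/(2\pi^2)$, of which the even $n$ contribute $9x^2/(2\pi^2)$. Such a lattice has one class $v$ for odd $n$ and two for even $n$. The number of planar bushes with a root mode is therefore asymptotic to

$$\frac16\left[\frac{15}{2\pi^2}\left(\frac M4\right)^2+\frac{12}{\pi^2}\left(\frac M2\right)^2\right]=\frac{37}{64\pi^2}M^2 .$$

Division by $\pi^2M^2/144$ gives $333/(4\pi^4)$. ∎

## References

1. V.P. Sakhnenko, G.M. Chechin, Phys. Dokl. **38**, 219 (1993); G.M. Chechin, V.P. Sakhnenko, Physica D **117**, 43 (1998).
2. R.M. Rosenberg, J. Appl. Mech. **29**, 7 (1962).
3. G.M. Chechin, D.S. Ryabov, S.A. Shcherbinin, Letters on Materials **6**, 9 (2016); arXiv:1601.05200.
4. G.M. Chechin, D.S. Ryabov, S.A. Shcherbinin, Letters on Materials **7**, 367 (2017).
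5. E.A. Korznikova et al., Phys. Status Solidi B **256**, 1800061 (2019).
6. E.A. Korznikova et al., Eur. Phys. J. B **90**, 23 (2017).
7. D.U. Abdullina et al., Eur. Phys. J. B **92**, 249 (2019).
8. E. Barani et al., Eur. Phys. J. B **90**, 38 (2017).
9. G.M. Chechin, D.S. Ryabov, S.A. Shcherbinin, arXiv:1811.06260.
10. B. Rink, Physica D **175**, 31 (2003).
11. M. Senechal, Discrete Appl. Math. **1**, 51 (1979).
12. J.D. Jarratt, R.L.E. Schwarzenberger, Acta Cryst. A **36**, 884 (1980).
13. M. Bernstein, N.J.A. Sloane, P.E. Wright, Discrete Math. **170**, 29 (1997).
14. J.S. Rutherford, Acta Cryst. A **65**, 156 (2009).
15. M. Golubitsky, I. Stewart, D.G. Schaeffer, *Singularities and Groups in Bifurcation Theory*, Vol. II (Springer, 1988).
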